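\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\MB}{\mathcal{M}_{\mathcal{B}}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[A short proof of the annealed limit theorems]{A short proof of the annealed limit theorems for random expanding dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of the annealed limit theorems of Aimino, Nicol and Vaienti, under the original hypotheses. A single contraction yields the central limit theorem with its rate, the large deviation principle and the local limit theorem. It also yields the vector-valued almost sure invariance principle with every error exponent above $1/4$: we show that smoothed block sums can be made exactly equal to Gaussian ones from some index on. No perturbation theorem, martingale theorem or earlier strong approximation result is needed.
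\end{abstract}

\maketitle

\section{Introduction}

\subsection{Annealed limit theorems: the known proofs}

Aimino, Nicol and Vaienti \cite{ANV} studied i.i.d.\ compositions of maps whose averaged transfer operator has a spectral gap. Their main result is that the Birkhoff sums of a regular observable obey four annealed limit laws. These are a central limit theorem (CLT) with rate $n^{-1/2}$, a large deviation principle (LDP), a local limit theorem, and a vector-valued almost sure invariance principle (ASIP); see Theorems 3.5, 3.6, 3.11, 3.16 and 3.20 in the arXiv version of their paper.

The first three laws are usually obtained by the method of Nagaev and Guivarc'h \cite{Nag,RE,GH,HH}. One applies analytic perturbation theory to a twisted operator, computes two derivatives of the leading eigenvalue and, for large deviations, checks positivity of the eigenvectors and invokes the G\"artner--Ellis theorem. Effective versions rest on quantitative perturbation theory \cite{Klo} or on complex cones \cite{Rugh,Dub}, and sequences of maps are treated in \cite{DH}. The CLT alone also follows from Gordin's reduction to the martingale CLT \cite{Gor}.

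The ASIP is by far the deepest of the four, and \cite{ANV} obtains it by quoting Gou\"ezel's theorem \cite{Gou}. The proof of that theorem decouples blocks at many scales, and then applies Zaitsev's strong approximation theorem for independent vectors \cite{Zai}, a descendant of the Koml\'os--Major--Tusn\'ady construction. The earlier method of Berkes and Philipp \cite{BP}, used by Melbourne and Nicol \cite{MN}, gives larger error exponents. For scalar observables there are proofs by Skorokhod embedding of reverse martingales \cite{CM} and by conditional quantile transforms \cite{MR}, but both devices are one-dimensional.

\subsection{Annealed limit theorems: a shorter route}

We prove all four laws at full strength. We first iterate the twisted operator, dividing by the integral after each step. This is a contraction of a ball, and the product of the normalizing factors is the moment generating function. The first three laws follow directly, with no spectral decomposition of the twisted operator and no formula for the derivatives of an eigenvalue. The ideas in this part are old, and we only streamline them. Projective contraction underlies \cite{Rugh,Dub}, although we need no cone. Reading a CLT off a holomorphic logarithm is done in \cite{Bryc,Hwang}. The LDP comes from Cram\'er's change of measure, and the local theorem from the Fourier argument of \cite{Brei,RE}.

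The main simplification concerns the ASIP. We cut time into blocks, and replace the last few terms of each block by Gaussian noise. For a block of length $\ell$, one Fourier inversion shows that, up to an error of about $1/\ell$ in total variation, the normalized sum is independent of the future and has density $1+\ell^{-1/2}H$ with respect to the Gaussian law. Here $H$ is a fixed odd polynomial. The corrections $\ell^{-1/2}H$ of different blocks are orthogonal, so only their \emph{squares} have to be summable. If the $k$-th block is a little longer than $k$, the whole tail of the sequence of block sums is therefore close to Gaussian in total variation. The two sequences can then be coupled so that they \emph{coincide} eventually. What is left at time $n$ is a sum of about $\sqrt n$ terms, whence the exponent $1/4$.

Blocks and gaps go back to Bernstein, and adding noise so that only small frequencies matter is an idea we take from \cite{Gou}. The summation of squares is Kakutani's \cite{Kak}, and the coupling lemma is Goldstein's \cite{Gol}; both are proved below in a few lines. We are not aware of an earlier proof of an ASIP that combines them in this way. The argument uses exponential moments, so it does not recover Gou\"ezel's results for observables that are only in $L^p$. The further topics discussed in \cite{ANV} (quenched results, Borel--Cantelli lemmas, Erd\H{o}s--R\'enyi laws, concentration) are not considered here.

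\subsection{Plan of the paper}

Section \ref{framework} contains the hypotheses. The contraction and the first three laws are in Section \ref{contraction}, and the ASIP is in Section \ref{asip}.

Throughout, $C$ stands for a finite constant, not always the same one.

\section{Abstract framework}\label{framework}

Let $(X,m)$ and $(\Omega,\PP)$ be probability spaces, and let $T_\omega:X\to X$ be non-singular maps with $(\omega,x)\mapsto T_\omega x$ measurable. Put $x_n=T_{\omega_n}\cdots T_{\omega_1}x$. Under $\PP_\nu=\PP^{\otimes\mathbb N}\otimes\nu$, this is a Markov chain with initial law $\nu$. We write $\E_\nu$ for the expectation, and $m(f)=\int f\,dm$. The annealed transfer operator $P$ is defined by
\[
m(v\,Pf)=\iint v(T_\omega x)f(x)\,dm(x)\,d\PP(\omega),\qquad f\in L^1(m),\ v\in L^\infty(m).
\]
It is positive and preserves integrals. The hypothesis of \cite{ANV} is that there is a complex Banach space $(\B,\|\cdot\|)$ with the following properties:
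\begin{enumerate}
\item the inclusion $\B\subset L^1(m)$ is compact;
\item $\B$ contains the constants and is stable under $f\mapsto|f|$ and $f\mapsto\bar f$;
\item $P$ is bounded on $\B$, and $\|P^Nf\|\le\rho\|f\|+C\|f\|_{L^1}$ for some $N\ge1$ and $\rho<1$;
\item the only eigenvalue of $P$ of modulus one is $1$, and it is simple.
\end{enumerate}

\begin{example}
It is checked in \cite{ANV} that these hold on the space of functions of bounded variation for finitely many piecewise $C^2$ interval maps that expand on average and have a covering property. Multidimensional examples are given there too.
\end{example}

We use the hypothesis only through the spectral gap. This consequence is classical \cite{ITM}, and we include a proof for completeness.

\begin{lemma}\label{gap}
There are a probability density $h\in\B$ with $Ph=h$, a number $\theta\in(0,1)$, and an equivalent norm on $\B$ for which $\|Pu\|\le\theta\|u\|$ whenever $m(u)=0$.
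\end{lemma}

\begin{proof}
If $Pf=f\ne0$, then $|f|\le P|f|$ and the two sides have the same integral. So $h=|f|/m(|f|)$ is fixed. By (3), the powers of $P$ are bounded. Suppose that $P$ has spectral radius $1$ on $\ker m\subset\B$. Boundary points of the spectrum are approximate eigenvalues, so there are $|\lambda|=1$ and unit vectors $u_j\in\ker m$ with $Pu_j-\lambda u_j\to0$. By (1) we may assume that $(u_j)$ converges in $L^1$. Then, as $i,j\to\infty$,
\[
\|u_i-u_j\|=\|P^N(u_i-u_j)\|+o(1)\le\rho\|u_i-u_j\|+o(1).
\]
Thus $(u_j)$ converges in $\B$ to an eigenvector of integral zero, contrary to (4). Hence the powers of $Qf=P(f-m(f)h)$ decay exponentially, and $\sum_{n\ge0}\|Q^nf\|$ is the required norm.
\end{proof}

We use this norm from now on. The measure $\mu=h\,m$ is stationary. Let $\MB$ be the set of probability measures $\nu$ with density in $\B$, and put $\|\nu\|=\|d\nu/dm\|$.

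Fix a bounded observable $\varphi:X\to\R^d$ with $\int\varphi\,d\mu=0$, and assume that multiplication by each component of $\varphi$ is bounded on $\B$. This covers the observables of \cite{ANV}, whose space $\B_0$ consists of such multipliers. Set
\[
X_j=\varphi(x_j),\qquad S_n=\sum_{j=0}^{n-1}X_j,\qquad P_zf=P(e^{z\cdot\varphi}f)\quad(z\in\mathbb C^d),
\]
where the dot product is bilinear. The exponential series shows that $P_z$ is bounded on $\B$ and holomorphic in $z$. The definition of $P$ and the independence of the $\omega_j$ give, by induction on $n$,
\begin{equation}\label{coding}
\E_\nu\big[e^{z_0\cdot X_0+\dots+z_{n-1}\cdot X_{n-1}}\,v(x_n)\big]
=m\Big(v\,P_{z_{n-1}}\cdots P_{z_0}\frac{d\nu}{dm}\Big),\qquad v\in L^\infty(m).
\end{equation}

\section{Limit theorems via a contraction}\label{contraction}

In the next three statements, $d=1$.

\begin{theorem}[Central Limit Theorem]\label{CLT}
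The limit $\sigma^2=\lim\frac1n\E_\mu S_n^2$ exists. For every $\nu\in\MB$, the law of $S_n/\sqrt n$ under $\PP_\nu$ tends to $\mathcal N(0,\sigma^2)$. If $\sigma^2>0$, the two distribution functions differ by at most $C\|\nu\|/\sqrt n$, with $C$ independent of $\nu$ and $n$.
\end{theorem}

\begin{theorem}[Large Deviation Principle]\label{LDP}
If $\sigma^2>0$, there are $\epsilon_0>0$ and a continuous, strictly convex function $c\ge0$, vanishing only at $0$, such that
\[
\lim_{n\to\infty}\frac1n\log\PP_\nu(S_n>n\epsilon)=-c(\epsilon)
\qquad\text{for all }\nu\in\MB\text{ and }0<\epsilon<\epsilon_0.
\]
\end{theorem}

\begin{theorem}[Local Limit Theorem]\label{LLT}
Suppose that $\sigma^2>0$ and that $P_{it}$ has spectral radius less than $1$ on $\B$ for every real $t\neq0$. Then, for every $\nu\in\MB$ and every bounded interval $I$,
\[
\sup_{s\in\R}\Big|\sigma\sqrt n\,\PP_\nu(s+S_n\in I)-\frac{|I|}{\sqrt{2\pi}}\,e^{-s^2/(2n\sigma^2)}\Big|\longrightarrow0 .
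\]
\end{theorem}

All the proofs rest on the following proposition, in which $d$ is arbitrary. Let
\[
\K=\{f\in\B:\ m(f)=1,\ \|f-h\|\le1\}.
\]
The elements of $\K$ may be complex-valued.

\begin{proposition}\label{key}
There are $r>0$ and a holomorphic function $\Lambda$ on $\{|z|<2r\}$ such that, for all $f\in\K$, $n\ge0$ and $|z|<2r$,
\begin{equation}\label{main}
P_z^nf=e^{n\Lambda(z)+R_n(z)}f_n\qquad\text{with } f_n=f_n(z)\in\K .
\end{equation}
Here $R_n$ is holomorphic and bounded uniformly in $n$ and $f$, and $\Lambda(0)=R_n(0)=0$.
\end{proposition}

\begin{proof}
The operator $D=P_z-P$ has norm $O(|z|)$. For $f\in\K$, put
\[
a_z(f)=m(P_zf)=1+m(Df),\qquad
\Phi_z(f)=\frac{P_zf}{a_z(f)}=Pf+\frac{Df-m(Df)\,Pf}{1+m(Df)} .
\]
On the bounded set $\K$, the last fraction has supremum and Lipschitz constant $O(|z|)$. Choose $r$ so that, for $|z|<2r$, both are at most $(1-\theta)/2$, and $|a_z-1|\le1/2$ on $\K$. By Lemma \ref{gap}, $\Phi_z$ maps $\K$ into itself and contracts distances by the factor $(1+\theta)/2$. So $f_n=\Phi_z^n(f)$ converges to a fixed point $h_z$ exponentially fast, uniformly in $z$ and $f$. Since $P_z^nf=f_n\prod_{k<n}a_z(f_k)$, we obtain \eqref{main} with
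\[
\Lambda(z)=\log a_z(h_z),\qquad R_n(z)=\sum_{k<n}\big(\log a_z(f_k)-\log a_z(h_z)\big).
\]
The terms of this sum decay exponentially. Each $\log a_z(f_k)$ is holomorphic in $z$ and vanishes at $0$, and the same is true of their uniform limit $\Lambda$.
\end{proof}

By Cauchy's estimates, the derivatives of $R_n$ of any fixed order are uniformly bounded on $\{|z|\le r\}$. If $\nu\in\MB$ has density $f\in\K$, then \eqref{coding} and \eqref{main} give
\begin{equation}\label{mgf}
\E_\nu e^{z\cdot S_n}=e^{n\Lambda(z)+R_n(z)} .
\end{equation}
In particular $\Lambda(z)$ is real for real $z$. Take $f=h$, and differentiate the logarithm at $0$. We find $n\nabla\Lambda(0)+\nabla R_n(0)=\E_\mu S_n=0$ for all $n$, and the Hessian is the covariance matrix. Therefore, for $f=h$,
\begin{equation}\label{derivs}
\nabla\Lambda(0)=\nabla R_n(0)=0,\qquad
\tfrac1n\operatorname{cov}_\mu(S_n)\longrightarrow\Sigma^2:=\nabla^2\Lambda(0).
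\end{equation}
When $d=1$, this shows that $\sigma^2$ exists and equals $\Lambda''(0)$. As $\E_\mu X_0X_k=m(\varphi P^k(\varphi h))=O(\theta^k)$, expanding $S_n^2$ also gives the usual formula $\sigma^2=\E_\mu X_0^2+2\sum_{k\ge1}\E_\mu X_0X_k$.

\begin{proof}[Proof of Theorem \ref{CLT}]
For $f\in\K$ and $|t|\le r\sqrt n$, Taylor's formula in \eqref{main} gives
\[
m\big(P_{it/\sqrt n}^nf\big)=e^{-\sigma^2t^2/2+w},\qquad |w|\le C(|t|+|t|^3)/\sqrt n .
\]
The density of $\nu$ can be written $af+(1-a)h$, with $f\in\K$ and $a=1+\|d\nu/dm-h\|\le C\|\nu\|$. The CLT follows by linearity and L\'evy's continuity theorem.

If $\sigma^2>0$, choose $\delta\in(0,r]$ so that $|w|\le C+\sigma^2t^2/4$ for $|t|\le\delta\sqrt n$. Since $|e^w-1|\le|w|e^{|w|}$,
\begin{equation}\label{charf}
\big|\E_\nu e^{itS_n/\sqrt n}-e^{-\sigma^2t^2/2}\big|
\le\frac{C\|\nu\|}{\sqrt n}\,(|t|+|t|^3)\,e^{-\sigma^2t^2/4},\qquad |t|\le\delta\sqrt n .
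\end{equation}
Esseen's inequality \cite[Chapter V]{Pet} concerns two laws with characteristic functions $\chi$ and $\chi_0$, the second having density at most $M$. It bounds the difference of their distribution functions by an absolute constant times $\int_{-A}^A|\chi(t)-\chi_0(t)|\,|t|^{-1}dt+M/A$, for any $A>0$. Taking $A=\delta\sqrt n$ gives the rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
Choose $s_0\in(0,r]$ with $\Lambda''>0$ on $[-s_0,s_0]$. Put $\epsilon_0=\Lambda'(s_0)$ and
\[
c(\Lambda'(s))=s\Lambda'(s)-\Lambda(s),\qquad |s|\le s_0 .
\]
Then $c(0)=0$ and $c'(\Lambda'(s))=s$, so $c$ has the stated properties. It keeps them if it is extended to $\R$ by its second-order Taylor polynomials at the two endpoints.

Assume first that $d\nu/dm\in\K$, and let $\epsilon=\Lambda'(s)$ with $0<s<s_0$. Markov's inequality and \eqref{mgf} give $\PP_\nu(S_n>n\epsilon)\le Ce^{-nc(\epsilon)}$. For the lower bound, take $s'\in(s,s_0)$ and $\epsilon'=\Lambda'(s')>\epsilon$. Under the probability proportional to $e^{s'S_n}\PP_\nu$, the sum $S_n$ has mean $n\epsilon'+O(1)$ and variance $O(n)$, as one sees by differentiating the logarithm of \eqref{mgf} at $s'$. By Chebyshev's inequality, this probability gives mass tending to $1$ to the event $\{|S_n-n\epsilon'|\le n^{2/3}\}$. So, for large $n$,
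\[
\PP_\nu(S_n>n\epsilon)\ge\PP_\nu(|S_n-n\epsilon'|\le n^{2/3})\ge e^{-nc(\epsilon')-Cn^{2/3}} .
\]
Letting $s'\downarrow s$ proves the claim.

For general $\nu$, Lemma \ref{gap} gives $k$ with $P^k(d\nu/dm)\in\K$. The claim thus holds for $S_{n+k}-S_k$, which differs from $S_n$ by at most $2k\sup|\varphi|$. As $c$ is continuous, it holds for $S_n$.
\end{proof}

We denote by $\gamma$ both the standard Gaussian law on $\R^d$ and its density.

\begin{proof}[Proof of Theorem \ref{LLT}]
Each $t\ne0$ has a neighborhood on which some fixed power of $P_{it}$ has norm at most $1/2$. So $\|P_{it}^n\|$ decays exponentially, uniformly on compact subsets of $\R\setminus\{0\}$. Together with \eqref{charf}, this gives
\[
\sqrt n\int_{-A}^A\big|\E_\nu e^{itS_n}-e^{-n\sigma^2t^2/2}\big|\,dt\longrightarrow0\qquad\text{for every }A>0.
\]
Let $\psi$ be continuous and integrable, with compactly supported Fourier transform. By Fourier inversion, and then because $\gamma$ is bounded and uniformly continuous,
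\[
\sigma\sqrt n\,\E_\nu\psi(s+S_n)=\int\psi(y)\,\gamma\Big(\frac{y-s}{\sigma\sqrt n}\Big)dy+o(1)
=\gamma\Big(\frac{s}{\sigma\sqrt n}\Big)\int\psi(y)\,dy+o(1),
\]
uniformly in $s$. There are such functions with $\psi_-\le\mathbf 1_I\le\psi_+$ and $\int(\psi_+-\psi_-)$ arbitrarily small, for instance those of Selberg \cite{Vaa}. The theorem follows.
\end{proof}

\section{Almost sure invariance principle via an exact coupling}\label{asip}

In this section $d$ is arbitrary and the chain starts from $\mu$. The matrix $\Sigma^2=\lim\frac1n\operatorname{cov}_\mu(S_n)$ exists by \eqref{derivs}, and may be degenerate.

\begin{theorem}[Almost Sure Invariance Principle]\label{ASIP}
The process $(X_j)$ can be realized on one probability space with independent $\mathcal N(0,\Sigma^2)$ vectors $(Z_j)$ so that, almost surely,
\[
\sum_{j<n}(X_j-Z_j)=O\big(n^{1/4}(\log n)^{(d+6)/4}\big).
\]
In particular the error is $o(n^\lambda)$ for every $\lambda>1/4$.
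\end{theorem}

We need three lemmas. The first bounds the sum $S_J=\sum_{j\in J}X_j$ over an arbitrary set of times.

\begin{lemma}\label{moment}
There is $b>0$ such that $\E_\mu e^{b|S_J|/\sqrt N}\le C$ for every $N\ge1$ and every set $J$ with at most $N$ elements.
\end{lemma}

\begin{proof}
In \eqref{coding}, take $z_j=z$ for $j\in J$ and $z_j=0$ otherwise. Both $\Phi_z$ and $P$ preserve $\K$, so $\E_\mu e^{z\cdot S_J}$ is a product of $|J|$ holomorphic factors of the form $a_z(f)$ with $f=f(z)\in\K$. It therefore equals $e^{L(z)}$, where $L$ is holomorphic on $\{|z|<2r\}$ and $|L|\le N$. Since $L(0)=0$ and $\nabla L(0)=\E_\mu S_J=0$, Schwarz's lemma gives $|L(z)|\le N|z|^2/(2r)^2$. Apply this to the $2d$ real vectors of length $r/\sqrt N$ on the coordinate axes, and take $b=r/\sqrt d$.
\end{proof}

The second lemma describes one block. We write $\|\cdot\|_\TV$ for the total variation norm of a signed measure.

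\begin{lemma}\label{block}
Suppose that $\Sigma^2$ is the identity. For a large integer $\ell$, put $g=\lceil\log^2\ell\rceil$ and
\[
W=\ell^{-1/2}\big(S_{\ell-g}+\sqrt g\,G\big),
\]
where $G$ has law $\gamma$ and is independent of the chain. There is an odd real polynomial $H$, independent of $\ell$, such that the signed measure $\gamma_\ell=(1+\ell^{-1/2}H)\gamma$ satisfies
\[
\|\law(W,x_\ell)-\gamma_\ell\otimes\mu\|_\TV\le C\ell^{-1}\log^d\ell .
\]
\end{lemma}

\begin{proof}
Write $z=it/\sqrt\ell$, with $t\in\R^d$. By \eqref{coding}, $\E[e^{it\cdot W}v(x_\ell)]=m(vF(t))$, where
\[
F(t)=e^{-g|t|^2/(2\ell)}\,P^gP_z^{\ell-g}h,\qquad \|F(t)\|_{L^1}\le e^{-g|t|^2/(2\ell)} .
\]
Hence $(W,x_\ell)$ has the density $p(y,\cdot)=(2\pi)^{-d}\int e^{-it\cdot y}F(t)\,dt$ with respect to $dy\otimes m$, the integral being taken in $L^1(m)$.

Let $q$ be the cubic term in the Taylor series of $\Lambda$, and define the odd real polynomial $H$ by $H\gamma=q(-\nabla)\gamma$. The Fourier transform of $\gamma_\ell$ is $\hat\gamma_\ell(t)=e^{-|t|^2/2}(1+\ell^{-1/2}q(it))$. We claim that
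\begin{equation}\label{fourier}
\int_{\R^d}\|F(t)-\hat\gamma_\ell(t)h\|_{L^1}\,dt\le C/\ell .
\end{equation}
For $|z|\le r$, Proposition \ref{key} and Lemma \ref{gap} give, in $\B$,
\[
F(t)=e^{-|t|^2/2+w}\big(h+O(\theta^g)\big),\qquad
w=(\ell-g)\big(\Lambda(z)-\tfrac12z\cdot z\big)+R_{\ell-g}(z).
\]
By \eqref{derivs}, $\Lambda(z)-\frac12z\cdot z=q(z)+O(|z|^4)$ and $R_{\ell-g}(z)=O(|z|^2)$. Also $g\le\sqrt\ell$ for large $\ell$. So there is $\delta\in(0,r]$ such that, for large $\ell$ and $|t|\le\delta\sqrt\ell$,
\[
|w|\le\frac{|t|^2}4,\qquad |w|\le C\,\frac{1+|t|^3}{\sqrt\ell},\qquad
\Big|w-\frac{q(it)}{\sqrt\ell}\Big|\le C\,\frac{1+|t|^4}{\ell}.
\]
As $|e^w-1-w|\le|w|^2e^{|w|}$ and $\theta^g\le C/\ell$, the integrand in \eqref{fourier} is at most $C\ell^{-1}(1+|t|^6)e^{-|t|^2/4}$ in this range. On $|t|>\delta\sqrt\ell$, the integral of $\|F\|_{L^1}$ is at most $C\ell^{d/2}e^{-g\delta^2/4}\le C/\ell$, and that of $|\hat\gamma_\ell|$ is exponentially small in $\ell$. This proves \eqref{fourier}.

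It follows that $\|p(y,\cdot)-\gamma_\ell(y)h\|_{L^1}\le C/\ell$ for every $y$. Integrate this over the ball $|y|\le b^{-1}\log\ell$. Outside that ball $|\gamma_\ell|$ has mass $O(1/\ell)$, and so does the law of $W$, because $\E e^{b|W|}\le C$ by Lemma \ref{moment}.
\end{proof}

The third lemma is the coupling result of Goldstein \cite{Gol}.

\begin{lemma}\label{coupling}
Let $\xi$ and $\xi'$ be random elements of Polish spaces. Let $W_i$ and $W_i'$, $i\ge1$, be measurable $\R^d$-valued functions of $\xi$ and of $\xi'$ respectively. Put $\tau_k=(W_i)_{i\ge k}$ and $\tau_k'=(W'_i)_{i\ge k}$. If $\|\law(\tau_k)-\law(\tau'_k)\|_\TV\to0$, then $\xi$ and $\xi'$ can be coupled so that, almost surely, $W_i=W_i'$ for all large $i$.
\end{lemma}

\begin{proof}
We match as much mass as possible at each stage. Start from the laws $\alpha_0,\alpha_0'$ of $\xi,\xi'$. Given $\alpha_{k-1}$ and $\alpha'_{k-1}$, let $\eta$ be the minimum of their images under $\tau_k$ and $\tau_k'$, and put
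\[
\pi_k=\int\alpha_{k-1}(\,\cdot\mid\tau_k=y)\otimes\alpha'_{k-1}(\,\cdot\mid\tau'_k=y)\,d\eta(y).
\]
Subtracting the marginals of $\pi_k$ from $\alpha_{k-1},\alpha'_{k-1}$ leaves nonnegative measures $\alpha_k,\alpha_k'$, whose images under $\tau_k,\tau_k'$ are mutually singular. The difference of these images is $\law(\tau_k)-\law(\tau_k')$, because $\pi_1,\dots,\pi_k$ are all carried by $\{\tau_k=\tau_k'\}$. So the masses of $\alpha_k$ and $\alpha_k'$ tend to $0$, and $\sum_k\pi_k$ is the required coupling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ASIP}]
Suppose first that $\Sigma^2$ is the identity. Cut the nonnegative integers into consecutive blocks $[n_k,n_{k+1})$, $k\ge1$, of lengths
\[
\ell_k=\ell_0+\lceil k\log^{d+2}k\rceil ,
\]
with $\ell_0$ large enough for Lemma \ref{block} to apply. The errors $\beta_k=C\ell_k^{-1}\log^d\ell_k$ in that lemma are then summable. Call the last $\lceil\log^2\ell_k\rceil$ times of the $k$-th block its gap.

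Let $(G_j)$ and $(Z_j)$ be i.i.d.\ sequences of law $\gamma$, with $(G_j)$ independent of the chain. Put $Y_j=G_j$ if $j$ is in a gap and $Y_j=X_j$ otherwise, and set
\[
W_k=\ell_k^{-1/2}\sum_{n_k\le j<n_{k+1}}Y_j,\qquad W_k'=\ell_k^{-1/2}\sum_{n_k\le j<n_{k+1}}Z_j .
\]
The $W_k'$ are independent, with law $\gamma$.

By stationarity, Lemma \ref{block} applies to the pair $(W_k,x_{n_{k+1}})$. Given this pair, the law of $(W_{k+1},\dots,W_M)$ depends only on $x_{n_{k+1}}$, which has law $\mu$. Since a Markov kernel does not increase total variation,
\[
\|\law(W_k,\dots,W_M)-\gamma_{\ell_k}\otimes\law(W_{k+1},\dots,W_M)\|_\TV\le\beta_k .
\]
In particular $\|\gamma_{\ell_k}\|_\TV\le1+\beta_k$, and downward induction on $k$ gives
\begin{equation}\label{indep}
\Big\|\law(W_k,\dots,W_M)-\bigotimes_{i=k}^M\gamma_{\ell_i}\Big\|_\TV\le\prod_{i\ge k}(1+\beta_i)-1 .
\end{equation}
Next, $\int H\,d\gamma=0$ because $H$ is odd. By the Cauchy--Schwarz inequality and independence,
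\begin{equation}\label{kakutani}
\begin{aligned}
\Big\|\bigotimes_{i=k}^M\gamma_{\ell_i}-\law(W_k',\dots,W_M')\Big\|_\TV^2
&\le\E\Big[\Big(\prod_{i=k}^M\big(1+\ell_i^{-1/2}H(W_i')\big)-1\Big)^2\Big]\\
&\le\prod_{i\ge k}\Big(1+\ell_i^{-1}\int H^2d\gamma\Big)-1 .
\end{aligned}
\end{equation}
The bounds in \eqref{indep} and \eqref{kakutani} do not depend on $M$, and tend to $0$ as $k\to\infty$. The total variation of a measure on an infinite product is the supremum of those of its finite-dimensional marginals. So Lemma \ref{coupling} applies to $\xi=(X_j,G_j)_j$ and $\xi'=(Z_j)_j$, and we may assume that almost surely $W_i=W_i'$ for all large $i$.

Let $n_k\le n<n_{k+1}$, and let $J$ be the union of the first $k-1$ gaps. Then
\[
\sum_{j<n}(X_j-Z_j)=\sum_{i<k}\sqrt{\ell_i}\,(W_i-W_i')+\sum_{j\in J}(X_j-G_j)+\sum_{n_k\le j<n}(X_j-Z_j).
\]
The first sum on the right is eventually constant. Since $n\asymp k^2\log^{d+2}k$, the other two run over deterministic sets with at most $N_n=C\sqrt n\,(\log n)^{(d+2)/2}$ elements. The bound of Lemma \ref{moment} holds for the sums of the $X_j$ over these sets, and clearly also for those of the $G_j$ and of the $Z_j$. Each of these four sums therefore exceeds $2b^{-1}\sqrt{N_n}\log n$ in norm with probability $O(n^{-2})$. The Borel--Cantelli lemma gives the stated error.

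In general, a linear change of coordinates makes $\Sigma^2$ diagonal with entries $0$ and $1$. Apply the above to the components of variance $1$, if there are any, keeping the full vectors $X_j$ in $\xi$. It remains to bound the sums of a component of variance $0$. Its function $\Lambda$ satisfies $\Lambda(0)=\Lambda'(0)=\Lambda''(0)=0$, and is nonnegative on the real axis by \eqref{mgf} and Jensen's inequality. This forces $\Lambda'''(0)=0$, so $\Lambda(s)=O(s^4)$. Now \eqref{mgf} gives $\E_\mu\exp(\pm n^{-1/4}S_n)\le C$. By the Borel--Cantelli lemma, $S_n=O(n^{1/4}\log n)$ almost surely for this component, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANV} R. Aimino, M. Nicol, S. Vaienti, {\em Annealed and quenched limit theorems for random expanding dynamical systems}, Probab. Theory Relat. Fields, {\bf 162}, 233--274, (2015)

\bibitem{BP} I. Berkes, W. Philipp, {\em Approximation theorems for independent and weakly dependent random vectors}, Ann. Probab., {\bf 7}, 29--54, (1979)

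\bibitem{Brei} L. Breiman, {\em Probability}, Addison-Wesley, (1968)

\bibitem{Bryc} W. Bryc, {\em A remark on the connection between the large deviation principle and the central limit theorem}, Statist. Probab. Lett., {\bf 18}, 253--256, (1993)

\bibitem{CM} C. Cuny, F. Merlev\`ede, {\em Strong invariance principles with rate for ``reverse'' martingales and applications}, arXiv:1209.3677, (2012)

\bibitem{DH} D. Dolgopyat, Y. Hafouta, {\em Rates of convergence in CLT and ASIP for sequences of expanding maps}, arXiv:2401.08802, (2024)

\bibitem{Dub} L. Dubois, {\em An explicit Berry-Ess\'een bound for uniformly expanding maps on the interval}, Israel J. Math., {\bf 186}, 221--250, (2011)

\bibitem{Gol} S. Goldstein, {\em Maximal coupling}, Z. Wahrsch. Verw. Gebiete, {\bf 46}, 193--204, (1979)

\bibitem{Gor} M.I. Gordin, {\em The central limit theorem for stationary processes}, Soviet Math. Dokl., {\bf 10}, 1174--1176, (1969)

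\bibitem{Gou} S. Gou\"ezel, {\em Almost sure invariance principle for dynamical systems by spectral methods}, Ann. Probab., {\bf 38}, 1639--1671, (2010)

\bibitem{GH} Y. Guivarc'h, J. Hardy, {\em Th\'eor\`emes limites pour une classe de cha\^ines de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann. Inst. H. Poincar\'e Probab. Statist., {\bf 24}, 73--98, (1988)

\bibitem{HH} H. Hennion, L. Herv\'e, {\em Limit theorems for Markov chains and stochastic properties of dynamical systems by quasi-compactness}, Lecture Notes in Math., {\bf 1766}, Springer, (2001)

\bibitem{Hwang} H.-K. Hwang, {\em On convergence rates in the central limit theorems for combinatorial structures}, European J. Combin., {\bf 19}, 329--343, (1998)

\bibitem{ITM} C.T. Ionescu-Tulcea, G. Marinescu, {\em Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues}, Ann. of Math., {\bf 52}, 140--147, (1950)

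\bibitem{Kak} S. Kakutani, {\em On equivalence of infinite product measures}, Ann. of Math., {\bf 49}, 214--224, (1948)

\bibitem{Klo} B. Kloeckner, {\em Effective limit theorems for Markov chains with a spectral gap}, Ann. Appl. Probab., {\bf 29}, 1778--1807, (2019)

\bibitem{MN} I. Melbourne, M. Nicol, {\em A vector-valued almost sure invariance principle for hyperbolic dynamical systems}, Ann. Probab., {\bf 37}, 478--505, (2009)

\bibitem{MR} F. Merlev\`ede, E. Rio, {\em Strong approximation of partial sums under dependence conditions with application to dynamical systems}, Stochastic Process. Appl., {\bf 122}, 386--417, (2012)

\bibitem{Nag} S.V. Nagaev, {\em Some limit theorems for stationary Markov chains}, Theory Probab. Appl., {\bf 2}, 378--406, (1957)

\bibitem{Pet} V.V. Petrov, {\em Sums of independent random variables}, Springer, (1975)

\bibitem{RE} J. Rousseau-Egele, {\em Un th\'eor\`eme de la limite locale pour une classe de transformations dilatantes et monotones par morceaux}, Ann. Probab., {\bf 11}, 772--788, (1983)

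\bibitem{Rugh} H.H. Rugh, {\em Cones and gauges in complex spaces: spectral gaps and complex Perron-Frobenius theory}, Ann. of Math., {\bf 171}, 1707--1752, (2010)

\bibitem{Vaa} J.D. Vaaler, {\em Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc., {\bf 12}, 183--216, (1985)

\bibitem{Zai} A.Yu. Zaitsev, {\em Estimates for the rate of strong approximation in the multidimensional invariance principle}, Zap. Nauchn. Sem. POMI, {\bf 339}, 37--53, (2006)

\end{thebibliography}
\end{document}
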